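\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf E}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\M}{\mathcal M}
\newcommand{\ve}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Determinantal processes on bordered surfaces]{Determinantal point processes on bordered Riemann surfaces from Gaussian matrix functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Krishnapur proved that a power series with i.i.d.\ $k\times k$ complex Gaussian matrix coefficients is singular on a determinantal point process in the unit disk. We extend this theorem to every compact bordered Riemann surface, and in particular to multiply connected plane domains. The matrix function is given a random unitary monodromy, whose law is a common eigenmeasure of a family of Hecke operators. Its singular points are then exactly determinantal, with the Bergman kernel of the weight $\lambda^{1-k}$, where $\lambda$ is the density of the hyperbolic metric. The same method identifies the limiting eigenvalue process of products of truncated unitary matrices and their inverses with the singular set of an explicit Gaussian power series.
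\end{abstract}

\section{Introduction and Main results}

This article constructs Gaussian matrix functions with determinantal singular points on surfaces of arbitrary finite topology with boundary. No symmetry of the surface is needed.

Matrix models with exactly determinantal eigenvalues in the plane are scarce. The basic ones are due to Ginibre \cite{Gin}, to \.Zyczkowski and Sommers \cite{ZS}, who truncated a Haar unitary matrix, and to Krishnapur \cite{Kri}, who found the spherical ensemble. Akemann and Burda \cite{AB} added products of Ginibre matrices. Adhikari, Reddy, Reddy and Saha \cite{ARRS} allowed inverses, rectangular factors and truncated unitary factors. All these processes are rotation invariant.

Random analytic functions give a second group of examples. Peres and Vir\'ag \cite{PV} proved that the zeros of the i.i.d.\ Gaussian power series are determinantal, with the Bergman kernel of the unit disk $\D$. Krishnapur \cite{Kri} proved the matrix version by taking a limit of truncated unitary matrices. If $G_0,G_1,\dots$ are independent $k\times k$ matrices with i.i.d.\ standard complex Gaussian entries, then the zeros of $\det(G_0+zG_1+z^2G_2+\cdots)$ are determinantal, with the Bergman kernel of the weight $(1-|z|^2)^{k-1}$. For non-integer parameters on the disk, Fang, Guo, Hou and Zhou \cite{FGHZ} recently gave a realization by limits of Blaschke products.

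Krishnapur's processes have counterparts on other domains, because $(1-|z|^2)^{-1}$ is the density of the hyperbolic metric. Weighted Bergman processes on general domains are studied in \cite{BFQ}, and some arise as limits of Coulomb gases \cite{BGNW}. But the Gaussian construction breaks down as soon as the domain has a hole. Katori and Shirai \cite{KS} showed that on an annulus, already for $k=1$, its correlation functions are products of a permanent and a determinant.

Is Krishnapur's theorem, then, a consequence of the symmetry of the disk? Our main result shows that it is not. It holds on every bordered surface once the matrix function has a suitable random monodromy.

Let $X$ be the interior of a compact connected Riemann surface $\ov X$ with nonempty boundary. An example is a plane domain bounded by finitely many disjoint analytic Jordan curves. In general we fix a nowhere vanishing holomorphic one-form near $\ov X$ \cite{GN}, call it $dz$, and use its local primitives as coordinates. This defines derivatives, arc length $ds$, area $dA$, and the distance $\delta(z)$ to $\partial X$. Let $\lambda|dz|$ be the hyperbolic metric, normalized by $\partial\bar\partial\log\lambda=\lambda^2$. Then $2\delta\lambda\to1$ at $\partial X$.

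By a \emph{bundle} of rank $k$ we mean a homomorphism $E:\pi_1(X)\to\mathcal U(k)$. A \emph{section} of $E$ is a multivalued holomorphic function $f:X\to\C^k$ with monodromy $E$. Bundles up to conjugation form the compact space $\M_k=\mathcal U(k)^{b}/\mathcal U(k)$, where $b$ is the first Betti number of $X$. The Hardy space $H(E)$ is the completion of the sections holomorphic on $\ov X$ in the norm
\[
\|f\|^2=\frac1{2\pi}\int_{\partial X}|f|^2\,ds .
\]
A \emph{Gaussian section} of $E$ is $\sum_n\xi_ne_n$, where $(e_n)$ is an orthonormal basis of $H(E)$ and the $\xi_n$ are i.i.d.\ standard complex Gaussian.

\begin{theorem}\label{thm:main}
Let $k\ge2$, let $h$ be harmonic near $\ov X$, and put $\omega=e^h\lambda^{1-k}$. There is a probability measure $\mu$ on $\M_k$ with the following property. Choose $E$ with law $\mu$, and let the $k$ columns of $\Phi$ be independent Gaussian sections of $E$. Then the zeros of $\det\Phi$ form a determinantal point process on $X$. Their joint intensities with respect to $dA$ are
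\[
\det[K(z_i,z_j)]_{i,j\le n}\prod_{i=1}^n\omega(z_i),
\]
where $K$ is the reproducing kernel of the space of holomorphic functions in $L^2(X,\omega\,dA)$.
\end{theorem}

One may take for $\mu$ any solution of the explicit eigenvalue problem \eqref{eigen} below. The hyperbolic metric does not enter that problem or the definition of $\Phi$. It appears as the eigenvalue. We do not prove that $\mu$ is unique, and we have no closed formula for it.

Our second result is about the products of truncated unitary matrices of \cite{ARRS}. Here no mixing measure is needed. Fix integers $d_1,\dots,d_r\ge1$ and signs $\epsilon_1,\dots,\epsilon_r$, with $J=\{i:\epsilon_i=1\}$ nonempty. Put $k=\sum_{i\in J}d_i$. Let $\nu$ be the law of $\prod_{i\in J}x_i$, where the $x_i$ are independent with densities $\frac{d_i}\pi(1-|x|^2)^{d_i-1}$ on $\D$.

\begin{theorem}\label{thm:prod}
Let $G_0,G_1,\dots$ be independent $k\times k$ matrices with i.i.d.\ standard complex Gaussian entries. Cut $G_0$ into blocks of sizes $d_i$, $i\in J$, and replace the blocks below the diagonal by zero. Then the zeros of $\det\sum_{n\ge0}G_nz^n$ in $\D$ are determinantal with respect to $\nu$, with kernel
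\begin{equation}\label{prodkernel}
\sum_{n\ge0}\ \prod_{i\in J}\binom{n+d_i}{d_i}(z\bar w)^n .
\end{equation}
Let $A_i$ be the upper left $N\times N$ corners of independent Haar matrices in $\mathcal U(N+d_i)$. As $N\to\infty$, the eigenvalues of $A_1^{\epsilon_1}\cdots A_r^{\epsilon_r}$ in $\D$ converge in distribution to these zeros.
\end{theorem}

Two ideas in the proofs come from earlier work. Conditioning a Gaussian function on a zero multiplies it by a Blaschke factor. This is used in \cite{PV}, and on the annulus, where it also changes the Gaussian function, in \cite{KS}. The integral operators that we attach to this conditioning are versions of the Hecke operators of Etingof, Frenkel and Kazhdan \cite{EFK1}. For $PGL_2$ on a punctured sphere, these authors showed that the leading eigenvalue gives the hyperbolic metric \cite{EFK2}. Lemma \ref{lem:toda} is a counterpart for bordered surfaces in every rank. Its proof does not use their theory.

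In Section \ref{sec:crit} we give a criterion for zeros to be determinantal, based on the residue theorem. Section \ref{sec:main} proves Theorem \ref{thm:main}, and Section \ref{sec:prod} proves Theorem \ref{thm:prod}. We close this section with two classical tools, whose proofs are included in the Appendix.

\medskip
\noindent{\bf Szeg\H o kernels and inner factors:}
Let $S_E(z,w)$ be the $k\times k$ reproducing kernel of $H(E)$. For $\Lambda$ of rank one, let $D_m(\Lambda,z)$ be the Gram determinant of the functionals $f\mapsto f^{(j)}(z)/j!$, $0\le j<m$, on $H(\Lambda)$. Thus $D_0=1$ and $D_1=S_\Lambda(z,z)$. Sections can interpolate any finite set of jets, so Gram determinants of independent jet functionals are positive. Write $\mathbf t=dz/ds$ on $\partial X$.

\begin{lemma}\label{lem:szego}
The kernel $S_E(z,w)$ is holomorphic in $(z,\bar w)$ near $\ov X\times X$. For $\Lambda$ of rank one there is a kernel $C_\Lambda(z,w)$, a section of $\Lambda$ in $z$ and of $\bar\Lambda$ in $w$, which is holomorphic near $\ov X\times\ov X$ apart from the pole $1/(z-w)$ and satisfies
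\begin{equation}\label{bdry}
C_{\bar\Lambda}(z,w)=i\,\ov{\mathbf t(z)}\;\ov{S_\Lambda(z,w)}\qquad(z\in\partial X,\ w\in X).
\end{equation}
These kernels and their derivatives depend continuously on the bundle. Uniformly in the bundles, as $z\to\partial X$,
\begin{equation}\label{asym}
2\delta(z)S_E(z,z)\to I,\qquad (2\delta(z))^{m^2}D_m(\Lambda,z)\to1 .
\end{equation}
\end{lemma}

For $x\in X$, let $b_x$ be the multivalued holomorphic function for which $-\log|b_x|$ is the Green function with pole at $x$. It is a section of a rank one bundle $\chi_x$, and is determined up to a unimodular constant.

\begin{lemma}\label{lem:inner}
Let $E$ have rank $k$, let $z\in X$, and let $L$ be an $m\times k$ matrix of rank $m$. There are a bundle $E_{z,L}$ and a multivalued matrix function $\Theta$, holomorphic on $\ov X$ and unitary on $\partial X$, such that
\[
\Theta H(E_{z,L})=\{f\in H(E):Lf(z)=0\},\qquad \det\Theta=b_z^m .
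\]
The class of $E_{z,L}$ in $\M_k$ is continuous in $(E,z,L)$. After finitely many such steps, the class of the resulting bundle depends only on the resulting subspace of $H(E)$.
\end{lemma}

\section{A criterion for determinantal zeros}\label{sec:crit}

We first record three identities. Let $\Lambda$ have rank one and let $x\in X$. Write $S=S_{\bar\Lambda}$, $S^+=S_{\bar\Lambda\bar\chi_x}$ and $C^+=C_{\bar\Lambda\bar\chi_x}$. Then
\begin{align}
S(z,w)-\frac{S(z,x)S(x,w)}{S(x,x)}&=b_x(z)S^+(z,w)\ov{b_x(w)},\label{id1}\\
S(w,x)&=\frac{S(x,x)}{b_x'(x)}\,b_x(w)C^+(w,x),\label{id2}\\
S_{\bar\Lambda}(x,x)S_{\Lambda\chi_x}(x,x)&=|b_x'(x)|^2.\label{id3}
\end{align}
Both sides of \eqref{id1} are the reproducing kernel of $\{f\in H(\bar\Lambda):f(x)=0\}$. For the other two, put $u=b_xC^+(\cdot,x)\in H(\bar\Lambda)$. By \eqref{bdry}, every $f\in H(\bar\Lambda)$ satisfies
\[
\langle f,u\rangle=\frac1{2\pi i}\int_{\partial X}\frac{f(z)S_{\Lambda\chi_x}(z,x)}{b_x(z)}\,dz=f(x)\frac{S_{\Lambda\chi_x}(x,x)}{b_x'(x)} .
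\]
So $u=S(\cdot,x)S_{\Lambda\chi_x}(x,x)/\ov{b_x'(x)}$. Since $u(x)=b_x'(x)$, both \eqref{id2} and \eqref{id3} follow.

Now fix a rank one bundle $\tau$. Let $\Lambda$ be a random rank one bundle, and let $F$ be a random section of $\tau\Lambda$ with almost surely simple zeros. We regard $F$ as defined up to a unimodular constant. Note that $F$ determines $\Lambda$, and that replacing $F$ by $b_xF$ replaces $\Lambda$ by $\Lambda\chi_x$. Put $\kappa=1/(\pi(k-1)!)$, $\Psi_0=1$, and
\[
\Psi_n(z;w)=\kappa^n\,\E\Big[\prod_{i=1}^nF(z_i)\ov{F(w_i)}\ \det[S_{\bar\Lambda}(z_i,w_j)]_{i,j\le n}\Big].
\]

\begin{lemma}\label{lem:crit}
Let $\beta$ be an integrable function on $X$, bounded away from zero on compact sets and comparable to $\delta^{k-1}$ near $\partial X$. Assume the following.
\begin{enumerate}
\item[(i)] For every measurable $g\ge0$,
\[
\E\sum_{x:F(x)=0}g(x,F)=\kappa\int_X\E\big[|F(x)|^2S_{\bar\Lambda}(x,x)\,g(x,b_xF)\big]\beta(x)\,dA(x).
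\]
\item[(ii)] Each moment of $|F(x)|$ is locally bounded in $x$. Near $\partial X$ we have $\big(\E|F(x)|^{-3/2}\big)^{2/3}=O(\delta(x)^{k/2})$. Each $\Psi_n$ is bounded in $z_1$ when the other variables are fixed.
\end{enumerate}
Let $K$ be the reproducing kernel of the space $\mathcal A$ of sections of $\tau$ in $L^2(\beta\,dA)$. Then $\Psi_n(z;w)=\det[K(z_i,w_j)]$, and the zeros of $F$ are determinantal with kernel $K$ with respect to $\beta\,dA$.
\end{lemma}

\begin{proof}
{\bf Step 1: Joint intensities.}
We claim that the expected sum of $g(x_1,\dots,x_n,F)$ over $n$-tuples of distinct zeros equals
\[
\kappa^n\int_{X^n}\E\Big[\prod_i|F(x_i)|^2\det[S_{\bar\Lambda}(x_i,x_j)]\,g(x_1,\dots,x_n,b_{x_1}\cdots b_{x_n}F)\Big]\prod_i\beta(x_i)dA(x_i).
\]
Apply the case $n-1$ to the sum over $x_1,\dots,x_{n-1}$. The last point $x_n$ then runs over the zeros of $F$, and we apply (i) to it. This replaces $\prod_{i<n}|F(x_i)|^2\det[S_{\bar\Lambda}(x_i,x_j)]_{i,j<n}$ by
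\[
\prod_{i\le n}|F(x_i)|^2\cdot S_{\bar\Lambda}(x_n,x_n)\det\big[b_{x_n}(x_i)S_{\bar\Lambda\bar\chi_{x_n}}(x_i,x_j)\ov{b_{x_n}(x_j)}\big]_{i,j<n}.
\]
By \eqref{id1} the last two factors multiply to $\det[S_{\bar\Lambda}(x_i,x_j)]_{i,j\le n}$, which proves the claim. So the joint intensities are $\Psi_n(x;x)\prod_i\beta(x_i)$.

{\bf Step 2: The reproducing property.}
Fix $z_2,\dots,z_n,w_1,\dots,w_n\in X$ and $f\in\mathcal A$. Write $z'=(z_2,\dots,z_n)$, and let $w^{(j)}$ be $w$ with $w_j$ omitted. We prove that
\begin{equation}\label{repro}
\int_X\ov{f(x)}\,\Psi_n(x,z';w)\beta(x)\,dA(x)=\sum_{j=1}^n(-1)^{j-1}\ov{f(w_j)}\,\Psi_{n-1}(z';w^{(j)}).
\end{equation}
Define
\[
g(x,F)=\kappa^{n-1}\,\frac{\ov{f(x)}}{\ov{F'(x)}}\prod_{i=2}^nF(z_i)\prod_{j=1}^n\ov{F(w_j)}\ 
\det\begin{bmatrix}\ov{C_{\bar\Lambda}(w_j,x)}\\[2pt] S_{\bar\Lambda}(z_i,w_j)\end{bmatrix}_{2\le i\le n,\ 1\le j\le n}.
\]
This is single-valued in $x$ and does not change when $F$ is multiplied by a unimodular constant.

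In the matrix $[S(z_i,w_j)]$ with $z_1=x$, subtract $S(z_i,x)/S(x,x)$ times the first row from the $i$th row, for each $i\ge2$. By \eqref{id1} and \eqref{id2}, its determinant is
\[
\frac{S(x,x)}{\ov{b_x'(x)}}\prod_{i\ge2}b_x(z_i)\prod_j\ov{b_x(w_j)}\ \det\begin{bmatrix}\ov{C^+(w_j,x)}\\[2pt] S^+(z_i,w_j)\end{bmatrix}.
\]
Also $(b_xF)'(x)=b_x'(x)F(x)$. Therefore
\[
\kappa\,\E\big[|F(x)|^2S_{\bar\Lambda}(x,x)g(x,b_xF)\big]=\ov{f(x)}\,\Psi_n(x,z';w).
\]
Let $\eta$ be a smooth cutoff with values in $[0,1]$, equal to $0$ where $\delta\le\ve$ and to $1$ where $\delta\ge2\ve$, with $|\bar\partial\eta|=O(1/\ve)$. The same calculation with absolute values shows that (i) applies to $\eta g$. It gives
\begin{equation}\label{cut}
\int_X\eta\,\bar f\,\Psi_n(\cdot,z';w)\beta\,dA=\E\sum_{x:F(x)=0}\eta(x)g(x,F).
\end{equation}

We evaluate the sum by residues. By (i), almost surely no $w_j$ is a zero of $F$. The function $M_j(x)=f(x)C_{\bar\Lambda}(w_j,x)/F(x)$ is single-valued and meromorphic. Besides poles at the zeros of $F$, it has a pole at $w_j$ with residue $-f(w_j)/F(w_j)$. For small $\ve$, the Cauchy--Pompeiu formula gives
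\[
\sum_{x:F(x)=0}\eta(x)\frac{f(x)C_{\bar\Lambda}(w_j,x)}{F'(x)}=\frac{f(w_j)}{F(w_j)}-\frac1\pi\int_XM_j\,\bar\partial\eta\,dA .
\]
Expand the determinant in $g$ along its first row and insert the conjugate of this formula. The terms $f(w_j)/F(w_j)$ contribute exactly the right side of \eqref{repro} to \eqref{cut}. By Lemma \ref{lem:szego}, (ii) and H\"older's inequality, the remaining terms have expectation at most a constant times
\[
\ve^{k/2-1}\int_{\ve<\delta<2\ve}|f|\,dA=O\Big(\Big(\int_{\delta<2\ve}|f|^2\beta\,dA\Big)^{1/2}\Big).
\]
Here we used the Cauchy--Schwarz inequality and $\beta\asymp\ve^{k-1}$ on the strip. Letting $\ve\to0$ proves \eqref{repro}.

{\bf Step 3.}
By (ii), $\Psi_n(\cdot,z';w)\in\mathcal A$. With $f=K(\cdot,z_1)$, \eqref{repro} becomes
\[
\Psi_n(z;w)=\sum_j(-1)^{j-1}K(z_1,w_j)\Psi_{n-1}(z';w^{(j)}).
\]
By induction $\Psi_n=\det[K(z_i,w_j)]$, and Step 1 finishes the proof.
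\end{proof}

We shall verify (i) with the Kac--Rice formula. Let $\Phi$ be a $k\times k$ matrix whose columns are independent centered Gaussian analytic functions, with positive definite covariance matrices $S_j(x,x)$. Then $F=\det\Phi$ has almost surely simple zeros, and
\begin{equation}\label{KR}
\E\sum_{x:F(x)=0}g(x,F)=\kappa\int_X\int\frac{\E\big[|F'(x)|^2g(x,F)\mid\ell\Phi(x)=0\big]}{\prod_{j=1}^k\ell S_j(x,x)\ell^*}\,d\ell\,dA(x),
\end{equation}
where $d\ell$ is the uniform probability on unit row vectors. The derivation is in the Appendix.

\section{Gaussian matrix functions on a bordered surface}\label{sec:main}

Some special cases help to explain Theorem \ref{thm:main}.

\begin{remark}
(i) If $X=\D$, then $\M_k$ is a point and $\Phi=\sum G_nz^n$. We obtain a proof of Krishnapur's theorem that involves no limit of finite matrices.

(ii) If $X=\{q<|z|<1\}$, then $E$ is a diagonal matrix with entries $e^{2\pi ia_1},\dots,e^{2\pi ia_k}$, and
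\[
\Phi_{ij}(z)=\sum_{n\in\mathbb Z}\frac{\xi_{ijn}\,z^{n+a_i}}{\sqrt{1+q^{2(n+a_i)+1}}} .
\]
For suitably distributed $a_1,\dots,a_k$, the singular points are determinantal with weight $\big(|z|\sin(\pi\log|z|/\log q)\big)^{k-1}$.

(iii) For $h=0$, the proof gives
\[
K(z,w)=\frac k\pi\int\det S_E(z,w)\,S_{\ov{\det E}}(z,w)\,d\mu(E).
\]
If $X=\D/\Gamma$ and $k$ is odd, the left side is the Poincar\'e series over $\Gamma$ of Krishnapur's kernel.

(iv) The proof does not use the assumption $k\ge2$. For $k=1$, however, the operators below are weighted translations of a torus, and the metric $\lambda$ plays no role.
\end{remark}

Write $e^h=|\psi|^2$, where $\psi$ is a nowhere vanishing section of a rank one bundle $\tau$. Multiplication by $\psi$ identifies the Bergman space in Theorem \ref{thm:main} with the space of sections of $\tau$ in $L^2(\lambda^{1-k}dA)$. Put $\Lambda_E=\bar\tau\det E$, so that $F=\det\Phi$ is a section of $\tau\Lambda_E$.

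For $z\in X$ and $0\le m\le k$, define a positive operator on $C(\M_k)$ by
\[
T_{z,m}\varphi(E)=D_m(\Lambda_E,z)\int\frac{\varphi(E_{z,L})\,dL}{\det(LS_E(z,z)L^*)^k}.
\]
Here $dL$ is the invariant probability on $m\times k$ matrices with orthonormal rows, and $T_{z,0}$ is the identity. By Lemmas \ref{lem:szego} and \ref{lem:inner}, $T_{z,m}\varphi(E)$ is jointly continuous in $(z,E)$. The theorem rests on the next two lemmas, which we prove after deducing it.

\begin{lemma}\label{lem:commute}
The operators $T_{z,m}$ commute. There are a probability measure $\mu$ on $\M_k$ and numbers $\beta_m(z)>0$ such that
\begin{equation}\label{eigen}
\int T_{z,m}\varphi\,d\mu=\beta_m(z)\int\varphi\,d\mu\qquad\text{for all }z,\ m,\ \varphi .
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:toda}
For every probability measure $\mu$ satisfying \eqref{eigen}, we have $\beta_m=\lambda^{-m(k-m)}$.
\end{lemma}

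\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\mu$ from Lemma \ref{lem:commute}. We check the hypotheses of Lemma \ref{lem:crit} with $\beta=\beta_1=\lambda^{1-k}$. Write $\E_E$ for expectation given $E$.

Condition on $E$ and on $\ell\Phi(x)=0$, and put $E'=E_{x,\ell}$. Multiplication by $\Theta$ is an isometry. So by Lemma \ref{lem:inner}, the columns of $\Phi$ become $\Theta$ times independent Gaussian sections of $E'$. Hence $F$ becomes $b_x$ times the determinant associated with $E'$. Since $\Lambda_E=\Lambda_{E'}\chi_x$, identity \eqref{id3} gives
\[
\E_E\big[|F'(x)|^2g(x,F)\mid\ell\Phi(x)=0\big]=S_{\Lambda_E}(x,x)\,\varphi_x(E'),
\]
where
\[
\varphi_x(E')=S_{\bar\Lambda_{E'}}(x,x)\,\E_{E'}\big[|F(x)|^2g(x,b_xF)\big].
\]
Thus \eqref{KR} reads
\[
\E_E\sum_{x:F(x)=0}g(x,F)=\kappa\int_XT_{x,1}\varphi_x(E)\,dA(x).
\]
Equation \eqref{eigen} is an equality of measures, so it holds for nonnegative measurable $\varphi$. Integrating against $\mu$ gives (i).

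Given $E$, the variable $F(x)$ has the law of $\det S_E(x,x)^{1/2}\det G$, where $G$ is a standard complex Gaussian matrix. Now $|\det G|^2$ is a product of independent Gamma variables with parameters $1,\dots,k$, so $\E|\det G|^{-3/2}<\infty$. With Lemma \ref{lem:szego} this gives the moment bounds in (ii). By Wick's formula, $\E_E\prod_iF(z_i)\ov{F(w_i)}$ is a fixed polynomial in the entries of the matrices $S_E(z_i,w_j)$. These entries and $S_{\bar\Lambda_E}(z_1,w_j)$ are bounded in $z_1$, uniformly in $E$. So $\Psi_n$ is bounded in $z_1$, and Lemma \ref{lem:crit} applies.
\end{proof}

Both remaining proofs use the Jacobian of the action of $GL_k(\C)$ on the Grassmannian. If $A>0$, $B$ is invertible, and $\phi(L)$ depends only on the row span of $L$, then
\begin{equation}\label{jac}
\int\frac{\phi(LB)\,dL}{\det(LBAB^*L^*)^k}=|\det B|^{-2m}\int\frac{\phi(L)\,dL}{\det(LAL^*)^k}.
\end{equation}
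In particular, $\int\det(LAL^*)^{-k}dL=(\det A)^{-m}$.

\begin{proof}[Proof of Lemma \ref{lem:commute}]
Let $z\ne w$ and $E'=E_{z,L}$. The subspace $\{f\in H(E):Lf(z)=0\}$ has reproducing kernel $S^L=\Theta S_{E'}\Theta^*$. In the integral defining $T_{w,p}\varphi(E')$, write the $p\times k$ variable as $M\Theta(w)$. By \eqref{jac}, this replaces $S_{E'}$ by $S^L$ and produces the factor $|b_z(w)|^{2mp}$.

The number $|b_z(w)|^{2mp}D_p(\Lambda_{E'},w)$ is the Gram determinant of the first $p$ Taylor coefficients at $w$ on $b_z^mH(\Lambda_{E'})$. This space consists of the elements of $H(\Lambda_E)$ that vanish to order $m$ at $z$. Taking Schur complements, we get
\begin{equation}\label{two}
T_{z,m}T_{w,p}\varphi(E)=D_{m,p}(z,w)\iint\frac{\varphi(E'')\,dL\,dM}{\big(\det(LS_E(z,z)L^*)\det(MS^L(w,w)M^*)\big)^k}.
\end{equation}
Here $D_{m,p}(z,w)$ is the Gram determinant on $H(\Lambda_E)$ of the first $m$ Taylor coefficients at $z$ together with the first $p$ at $w$. The bundle $E''$ belongs to the subspace $\{f:Lf(z)=0,\ Mf(w)=0\}$. The product in the denominator is the Gram determinant of the functionals $Lf(z)$ and $Mf(w)$ on $H(E)$. So \eqref{two} is symmetric in $(z,m)$ and $(w,p)$. Commutativity for $z=w$ follows by continuity.

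For each operator $T$ in the family, $\sigma\mapsto\sigma T/(\sigma T)(1)$ is a continuous self-map of the compact convex set of probability measures on $\M_k$. By the Schauder--Tychonoff theorem it has a fixed point, with some eigenvalue $\beta>0$. The probability measures with $\sigma T=\beta\sigma$ form a compact convex set, which the other maps preserve. Repeating the argument, we see that any finitely many of the operators have a common eigenmeasure. The eigenmeasures of each operator form a closed set, so compactness gives $\mu$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:toda}]
Taking $\varphi=1$ in \eqref{eigen} gives
\[
\beta_m(z)=\int\frac{D_m(\Lambda_E,z)}{\det S_E(z,z)^m}\,d\mu(E).
\]
So $\beta_m$ is smooth, $\beta_0=1$, and by \eqref{asym}
\begin{equation}\label{bval}
\lambda^{m(k-m)}\beta_m\to1\quad\text{at }\partial X .
\end{equation}
We shall show that the $\beta_m$ solve the Toda system
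\begin{equation}\label{toda}
\beta_m^2\,\partial\bar\partial\log\beta_m=-m(k-m)\,\beta_{m-1}\beta_{m+1}\qquad(1\le m\le k),
\end{equation}
where the right side is $0$ for $m=k$.

{\bf Step 1: Two nearby points.}
Fix $E$ and write $S=S_E$. For $z\ne w$ in a small coordinate disk, put
\begin{gather*}
Q=S(z,z)-S(z,w)S(w,w)^{-1}S(w,z),\\
R=|z-w|^{-2}S(z,z)^{-1/2}QS(z,z)^{-1/2},\qquad I_{m,p}(R)=\int\det(LRL^*)^{-p}dL ,
\end{gather*}
where $L$ has $m$ rows and $I_{0,p}=1$. We have
\[
\det(LS(z,z)L^*)\det S^L(w,w)=\det S(w,w)\det(LQL^*),
\]
because both sides are the Gram determinant of $Lf(z)$ and $f(w)$. Take $\varphi=1$ in \eqref{two}, integrate out $M$, and use \eqref{jac} with $B=S(z,z)^{1/2}$. The result is
\begin{equation}\label{closed}
T_{z,m}T_{w,p}1(E)=\frac{D_{m,p}(z,w)}{|z-w|^{2mp}}\cdot\frac{I_{m,p}(R)}{\det S(z,z)^m\det S(w,w)^p}.
\end{equation}

Center the coordinate at the point where \eqref{toda} is to be proved, and take $z=\ve$, $w=-\ve$ with $\ve\in\C$ small. The first factor in \eqref{closed} is the Gram determinant of Newton's divided differences. So it is the value of
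\[
\frac{\det[S_{\Lambda_E}(x_i,y_j)]_{i,j\le m+p}}{\Delta(x)\ov{\Delta(y)}},\qquad \Delta(x)=\prod_{i<j}(x_i-x_j),
\]
when $x=y$ consists of $m$ copies of $\ve$ and $p$ copies of $-\ve$. This function is holomorphic and symmetric in $x$, and also in $\bar y$. Hence for $p=m$ the first factor is a power series in $\ve^2$ and $\bar\ve^2$. Its value at $\ve=0$ depends only on $m+p$.

Next put $B(z)=S(0,0)^{1/2}S(z,0)^{-1}$ and $\tilde S(z,w)=B(z)S(z,w)B(w)^*$. Passing from $S$ to $\tilde S$ does not change the eigenvalues of $R$. The factor $|\det B(\ve)|^{2m}|\det B(-\ve)|^{2p}$ that it creates has the two properties just stated. Thus
\begin{equation}\label{closed2}
T_{\ve,m}T_{-\ve,p}1(E)=a_{m,p}(\ve)\,\frac{I_{m,p}(R)}{\det\tilde S(\ve,\ve)^m\det\tilde S(-\ve,-\ve)^p},
\end{equation}
where $R$ is now formed from $\tilde S$, the function $a_{m,m}$ is a power series in $\ve^2,\bar\ve^2$, and $a_{m,m}(0)=a_{m-1,m+1}(0)$ for $m<k$.

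{\bf Step 2: The coefficient of $|\ve|^2$.}
Since $\tilde S(z,0)=\tilde S(0,w)=I$, we can write
\[
\tilde S(z,w)=I+\sum_{a,b\ge1}P_{ab}z^a\bar w^b .
\]
The matrix $R_0=P_{11}$ is positive definite, being a Schur complement in the Gram matrix of $f(0)$ and $f'(0)$. The matrix $Q$ is the Schur complement for the functional $f(z)-f(w)$ given $f(w)$. Therefore
\[
Q=\sum_{a,b}P_{ab}(z^a-w^a)\ov{(z^b-w^b)}-W\tilde S(w,w)^{-1}W^*,\qquad W=\sum_{a,b}P_{ab}(z^a-w^a)\bar w^b .
\]
At $z=-w=\ve$ only odd $a,b$ contribute to the first sum, and $W=-2|\ve|^2R_0+O(|\ve|^3)$. Also $\tilde S(\pm\ve,\pm\ve)=I+|\ve|^2R_0+O(|\ve|^3)$. It follows that
\[
R=R_0+\ve^2P_{31}+\bar\ve^2P_{13}-2|\ve|^2R_0^2+O(|\ve|^3).
\]
Regard $I_{m,p}$ as a symmetric function of the eigenvalues $r_1,\dots,r_k$ of its argument, and put
\[
\mathcal E=\sum_{i=1}^k\big(r_i^2\partial_{r_i}+mr_i\big).
\]
Then \eqref{closed2} with $p=m$ has an expansion to second order with no linear terms, and the coefficient of $|\ve|^2$ is $-2a_{m,m}(0)\,\mathcal EI_{m,m}(R_0)$. The error is $O(|\ve|^3)$ uniformly in $E$, by compactness.

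{\bf Step 3: A spherical function identity.}
We claim that
\begin{equation}\label{sph}
\mathcal EI_{m,m}=m(k-m)\,I_{m-1,m+1}.
\end{equation}
For $m=k$ we have $I_{k,k}=(\det R)^{-k}$, and the left side is $0$. Let $m<k$. The Gelfand--Naimark formula (see \cite[Ch.~IV, \S5]{Hel} or \cite{KK}) states that for $s\in\C^k$ and $s_{k+1}=-1$,
\[
\phi_s(R):=\int_{\mathcal U(k)}\prod_{j=1}^k\det\big((URU^*)_{j\times j}\big)^{s_j-s_{j+1}-1}dU=\prod_{j=1}^{k-1}j!\ \frac{\det[r_i^{s_j}]}{\Delta(s)\Delta(r)} .
\]
Here $(\cdot)_{j\times j}$ is the upper left corner. So $\phi_s$ is entire and symmetric in $s$. We have $I_{m,-a}=\phi_s$ for
\[
s=s(m,a)=(k-1+a,\dots,k-m+a,\ k-m-1,\dots,0).
\]
Since $\sum_ir_i^2\partial_{r_i}\log\Delta(r)=(k-1)\sum_ir_i$,
\[
\mathcal E\,\frac{\det[r_i^{s_j}]}{\Delta(r)}=\sum_{l=1}^k(s_l+m-k+1)\frac{\det[r_i^{(s+e_l)_j}]}{\Delta(r)},
\]
where $e_l$ is the $l$th coordinate vector. The terms with $l\ne1,m+1$ have two equal columns. The term $l=m+1$ has coefficient $0$, and the term $l=1$ has coefficient $a+m$. For generic $a$ we have $\Delta(s+e_1)/\Delta(s)=m(a+k)/(a+m)$. Hence
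\[
\mathcal E\phi_s=m(a+k)\,\phi_{s+e_1},
\]
and by continuity this holds for all $a$. At $a=-m$,
\[
s+e_1=(k-m;\ k-m-2,\dots,k-2m;\ k-m-1,\dots,0),
\]
which is a permutation of $s(m-1,-m-1)$. This proves \eqref{sph}.

By \eqref{sph} and \eqref{closed2}, the coefficient of $|\ve|^2$ in $T_{\ve,m}T_{-\ve,m}1(E)$ equals
\[
-2m(k-m)\,T_{0,m-1}T_{0,m+1}1(E).
\]
Integrate against $\mu$ and use \eqref{eigen} twice. The coefficient of $|\ve|^2$ in $\beta_m(\ve)\beta_m(-\ve)$ is $2\beta_m^2\partial\bar\partial\log\beta_m$ at $0$, so \eqref{toda} follows.

{\bf Step 4: The maximum principle.}
Put $u_m=\log(\lambda^{m(k-m)}\beta_m)$. By \eqref{bval}, each $u_m$ is continuous on $\ov X$ and vanishes on $\partial X$. We have $u_0=0$, and $u_k=0$ because $u_k$ is harmonic. For $0<m<k$, \eqref{toda} becomes
\[
\partial\bar\partial u_m=m(k-m)\lambda^2\big(1-e^{u_{m-1}+u_{m+1}-2u_m}\big).
\]
Suppose that $\max_{m,z}u_m(z)>0$. Choose a maximizing pair $(m,z)$ with $m$ least. There the exponent is negative, so $\partial\bar\partial u_m>0$ at an interior maximum, which is impossible. A negative minimum is excluded in the same way. Hence all $u_m$ vanish.
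\end{proof}

\section{Product of truncated unitary matrices}\label{sec:prod}

\begin{remark}
If $J$ has one element, the first statement of Theorem \ref{thm:prod} is Krishnapur's theorem. If all $d_i=1$, then $G_0$ is triangular and $\nu$ has density proportional to $\log^{k-1}(1/|z|)$. The hyperbolic density of the punctured disk is $\lambda=(2|z|\log(1/|z|))^{-1}$. So this weight has the form $e^h\lambda^{1-k}$ of Theorem \ref{thm:main}, with a puncture in place of a hole.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:prod}]
Let $\Phi=\sum G_nz^n$ and $F=\det\Phi$. We apply Lemma \ref{lem:crit} with $X=\D$ and trivial bundles. Here $|b_x'(x)|=S(x,x)=(1-|x|^2)^{-1}$.

Let $V^0$ be the standard flag in $\C^k$ with steps $d_i$, $i\in J$. For a flag $V$ of the same type, let $\mathcal H_V$ be the space of matrix functions in $H^2$ whose value at $0$ maps each member of $V^0$ into the corresponding member of $V$. Then $\Phi$ is the standard Gaussian series of $\mathcal H_{V^0}$. Each $\mathcal H_V$ equals $U\mathcal H_{V^0}$ for a constant unitary $U$. So all these spaces give the same law for the determinant, up to a unimodular constant.

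For $x\ne0$ and a unit row vector $\ell$, put $\Theta=I-\ell^*\ell+b_x\ell^*\ell$. The elements of $\mathcal H_{V^0}$ annihilated by $\ell$ at $x$ form the space $\Theta\mathcal H_V$, with $V=\Theta(0)^{-1}V^0$. Hence, given $\ell\Phi(x)=0$, the function $F$ has the law of $b_xF$. Also $F(0)\ne0$ almost surely. Now \eqref{KR} on $\D\setminus\{0\}$ gives (i), with
\[
\beta(x)=\frac1{1-|x|^2}\int\frac{d\ell}{\prod_j\ell S_j(x,x)\ell^*},\qquad S_j(x,x)=\Pi_j+\frac{|x|^2}{1-|x|^2}I .
\]
Here $\Pi_j$ projects onto the coordinates that are not set to zero in column $j$ of $G_0$.

The function $\beta$ is radial, bounded away from zero on compact sets, and comparable to $\delta^{k-1}$ near the circle. It is integrable, because the bound
\[
\ell S_j\ell^*\ge|\ell_j|^2+|x|^2\ge|\ell_j|^{2-1/k}|x|^{1/k}
\]
gives $\beta(x)=O(1/|x|)$ near $0$. The entries of $(1-|x|^2)^{1/2}\Phi(x)$ are independent with variances in $[|x|^2,1]$. So for $|x|\ge\frac12$ their joint density is at most a constant times the standard Gaussian density. Hypothesis (ii) now follows as in the proof of Theorem \ref{thm:main}.

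By Lemma \ref{lem:crit}, the zeros are determinantal with respect to $\beta\,dA$, and their kernel $\Psi_1$ is the reproducing kernel for this weight. Put $t=z\bar w$. An entry of $\Phi$ has covariance $t/(1-t)$ if it lies below the diagonal blocks, and $1/(1-t)$ otherwise. Therefore
\[
\Psi_1(z;w)=\frac{\kappa}{(1-t)^{k+1}}\sum_{\sigma\in\mathfrak S_k}t^{e(\sigma)},
\]
where $e(\sigma)$ is the number of $j$ for which $\sigma(j)$ lies in a later block than $j$. MacMahon's formula for excedances of multiset permutations \cite{Mac} states that
\[
\sum_{\sigma\in\mathfrak S_k}t^{e(\sigma)}=(1-t)^{k+1}\prod_{i\in J}d_i!\ \sum_{n\ge0}\prod_{i\in J}\binom{n+d_i}{d_i}t^n .
\]
Thus $\Psi_1$ is a constant $c$ times \eqref{prodkernel}. Since $\beta$ is radial, this gives
\[
c\int|z|^{2n}\beta\,dA=\prod_{i\in J}\binom{n+d_i}{d_i}^{-1}=\int|z|^{2n}d\nu\qquad(n\ge0).
\]
A radial measure on $\D$ is determined by these moments. Hence $c\beta\,dA=\nu$, which proves the first statement.

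By \cite[Theorem 3]{ARRS}, the eigenvalues of the product are determinantal, with kernel
\[
\sum_{n<N}\frac{(z\bar w)^n}{\int|x|^{2n}d\nu_N}
\]
with respect to the law $\nu_N$ of $\prod_{i\in J}x_i\big/\prod_{i\notin J}y_i$. Here the $y_i$ are further independent rotation invariant variables, and $|y_i|^2$ has the Beta$(N,d_i)$ distribution. As $N\to\infty$, $\nu_N\to\nu$ weakly. The moment $\int|x|^{2n}d\nu_N$ is at least $\int|x|^{2n}d\nu$, and converges to it for fixed $n$. So the kernels converge to \eqref{prodkernel} locally uniformly in $\D\times\D$, and all correlation measures converge vaguely. By Hadamard's inequality, the $n$th one is at most $C^n$ on the $n$th power of a fixed compact set. This gives convergence in distribution.
\end{proof}

\section{Appendix}

\noindent{\bf Proof of Lemma \ref{lem:szego}:}
This is the Cauchy kernel construction on the double; see \cite[Ch.~VI]{Fay} and \cite{BV}. Let $Y$ be the double of $\ov X$. Define a holomorphic vector bundle on $Y$ whose sections are pairs $(f,\tilde f)$. Here $f$ is holomorphic and $\tilde f$ is antiholomorphic, both have monodromy $E$, and $f=\bar{\mathbf t}\tilde f$ on $\partial X$. This bundle is a flat unitary bundle tensored with a square root of the canonical bundle, so its Euler characteristic is zero. A global section satisfies
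\[
\int_{\partial X}|f|^2ds=\int_{\partial X}\tilde f^*f\,dz=0,
\]
and hence vanishes. So $\bar\partial$ is invertible on this bundle. Its inverse gives a kernel $\mathcal C_E(x,y)$, meromorphic on $Y\times Y$, whose only singularity is $I/(x-y)$. Locally in $E$ these are a continuous family of invertible elliptic operators on a fixed smooth bundle. So the regular part of $\mathcal C_E$ is continuous in $E$.

Let $C_E$ be the restriction of $\mathcal C_E$ to $\ov X\times\ov X$. Next let $y$ be the mirror image of $w\in X$, and write $\mathcal C_E(\cdot,y)=(f,\tilde f)$. Then $\tilde f^*$ has the pole $I/(z-w)$. For $\phi\in H(E)$,
\[
\frac1{2\pi}\int_{\partial X}f^*\phi\,ds=\frac1{2\pi}\int_{\partial X}\tilde f^*\phi\,dz=i\phi(w).
\]
Thus $S_E(\cdot,w)=if$. In rank one, the pair $(\ov{\tilde f},\bar f)$ equals $\mathcal C_{\bar E}(\cdot,w)$, which gives \eqref{bdry}.

Near a boundary point, choose a coordinate in which $X$ is the upper half-plane, and regard $S_E$ as a half-order differential in each variable. Then $S_E(z,w)=iI/(z-\bar w)$ plus a holomorphic term that is bounded uniformly in $E$. After rescaling by the distance to the boundary, only the first term survives. For that term, Cauchy's determinant formula gives $D_m=(2\operatorname{Im}z)^{-m^2}$. This proves \eqref{asym}.

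\medskip
\noindent{\bf Proof of Lemma \ref{lem:inner}:}
This is the Beurling--Lax theorem for bundles; compare \cite{AD}. Write $X=\D/\Gamma$ and let $\zeta_0$ lie over $z$. The lift of $b_z$ is the Blaschke product $b$ of the orbit $\Gamma\zeta_0$. Put
\[
\mathcal N=\{f\in H^2(\D,\C^k):LE(\gamma)^{-1}f(\gamma\zeta_0)=0\text{ for all }\gamma\in\Gamma\}.
\]
This is a closed shift-invariant subspace containing $bH^2(\D,\C^k)$. By the Beurling--Lax theorem, $\mathcal N=\Theta H^2(\D,\C^k)$ for a square inner function $\Theta$, unique up to a constant unitary factor on the right. Moreover $b\Theta^{-1}$ is inner. The map $f\mapsto E(\gamma)^{-1}f\circ\gamma$ preserves $\mathcal N$. So uniqueness gives $\Theta\circ\gamma=E(\gamma)\Theta E'(\gamma)^{-1}$ for a bundle $E'$, which we call $E_{z,L}$.

The singular values of $\Theta$ lie in $[|b|,1]$. So $\Theta$ extends across $\partial X$ by reflection and is unitary there. Multiplying vectors in $\ker L$ by the Blaschke product of the other orbit points shows that $\Theta(\zeta_0)$ has range $\ker L$. Also $\Theta^{-1}$ has at most a simple pole at $\zeta_0$. Hence $\det\Theta$ vanishes to order $m$ at $z$, and $\Theta^{-1}f$ is holomorphic exactly when $Lf(z)=0$. This gives the two displayed formulas of the lemma, after a change of phase.

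Suppose that $\Theta_1H(E_1)=\Theta_2H(E_2)$, where $\Theta_1,\Theta_2$ are holomorphic on $\ov X$ and unitary on $\partial X$. Then $\Theta_1^{-1}\Theta_2$ and its inverse are holomorphic, and they are contractions by the maximum principle. So $\Theta_1^{-1}\Theta_2$ is unitary everywhere, hence constant, and it conjugates $E_2$ to $E_1$.

Finally, let $(E_n,z_n,L_n)\to(E,z,L)$. Along a subsequence, the bundles $E_n'$ converge and the functions $\Theta_n$ converge locally uniformly. The limit $\Theta$ has singular values in $[|b_z|,1]$, and satisfies $|\det\Theta|=|b_z|^m$ and $L\Theta(z)=0$. So it has the properties in the lemma, and uniqueness gives continuity.

\medskip
\noindent{\bf Derivation of \eqref{KR}:}
The statement is local in $x$. Apply the weighted Kac--Rice formula \cite[Ch.~6]{AW} to the $k$ holomorphic equations $\ell\Phi(x)=0$ in the unknown $(x,[\ell])\in X\times\C\mathbb P^{k-1}$. For a unit vector $\ell$, the density of $\ell\Phi(x)$ at $0$ is $\pi^{-k}\prod_j(\ell S_j(x,x)\ell^*)^{-1}$. Almost surely all solutions are nondegenerate.

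After a unitary rotation, take $\ell=(1,0,\dots,0)$ and use the affine chart at this point. The Jacobian matrix at a solution is $\Phi(x)$ with its first row, which vanishes, replaced by the derivative of that row. Its determinant is $F'(x)$. So the zeros of $F$ are simple and correspond bijectively to the solutions, and the real Jacobian is $|F'(x)|^2$. The volume of $\C\mathbb P^{k-1}$ is $\pi^{k-1}/(k-1)!$, which gives the constant $\kappa$.

\end{document}
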